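\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\title{Does the Alon--Tarsi theorem provide exponentially many colorings?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon and Tarsi proved that a bipartite graph with an orientation of maximum
outdegree at most~$d$ is colorable from any lists of size~$d+1$. We show that for
every $d\ge2$ the number of such colorings can be subexponential, even when the
orientation is acyclic. We also construct bipartite planar graphs on $n$~vertices,
with lists of size three, in which a precoloring of a single vertex has at most
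$2^{16\sqrt n}$ extensions. These graphs are stacked quadrangulations, and we prove
that in this class an exponential bound is restored once the precolored vertex is
offered a second color. The case of arbitrary bipartite planar graphs with no
precolored vertex is not settled here.
\end{abstract}

\section{Introduction}\label{sec:intro}

A well-known theorem of Alon and Tarsi~\cite{AT} states that if a bipartite graph~$G$
has an orientation of maximum outdegree at most~$d$, then $G$ is $L$-colorable for
every assignment~$L$ of lists of size~$d+1$. By Euler's formula, it follows that
bipartite planar graphs are $3$-choosable. The density hypothesis cannot be relaxed,
even for graphs of large girth, as shown by Alon, Kostochka, Reiniger, West and
Zhu~\cite{AKRWZ}.

The other classical theorems on list colorings of planar graphs are known to yield a
number of colorings that is exponential in the number of vertices. Thomassen proved
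this for planar graphs with lists of size five~\cite{Tho5} and for planar graphs of
girth at least five with lists of size three~\cite{Tho3}. Postle and
Thomas~\cite{PT} extended both results to surfaces, and Kelly and Postle~\cite{KP}
dealt with triangle-free graphs and lists of size four. The bounds in the last two
papers remain exponential when a bounded number of vertices are precolored, provided
that the precoloring extends at all.

The polynomial method also gives a count. By a theorem of Alon and
F\"uredi~\cite{AF}, an $L$-colorable graph with $n$~vertices, $m\le dn$~edges and
lists of size~$d+1$ has at least $(d+1)^{n-m/d}$ $L$-colorings; see Bosek \emph{et
al.}~\cite{BGGSZ} and Dahlberg, Kaul and Mudrock~\cite{DKM}. This bound is exponential
when $m\le(d-\varepsilon)n$, but it gives only a constant for the densest graphs
covered by the theorem of Alon and Tarsi. For a plane quadrangulation, it
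guarantees nine colorings.

This leaves the following questions. We have not seen them stated in print, but
they are the analogues, for the theorem of Alon and Tarsi, of the results above.

\begin{problem}\label{prob:main}
Which of the following assertions hold?
\begin{itemize}
\item[(BIP)] For every $d\ge2$ there exists $\beta>0$ such that every $n$-vertex
bipartite graph with an orientation of maximum outdegree at most~$d$ has at least
$2^{\beta n}$ colorings from any lists of size~$d+1$.
\item[(PRE)] There exists $\beta>0$ such that in every bipartite planar graph with
$n\ge2$ vertices and lists of size three, every precoloring of one vertex has at
least $2^{\beta n}$ extensions.
\item[(PLA)] There exists $\beta>0$ such that every $n$-vertex bipartite planar graph
has at least $2^{\beta n}$ colorings from any lists of size three.
\end{itemize}
\end{problem}

\noindent
Paths show that the case $d=1$ has to be excluded from~(BIP), and the graphs
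$K_{2,n-2}$ show that two precolored vertices cannot be allowed in~(PRE).

We prove that both (BIP) and~(PRE) are false. The first one fails in a strong sense:
all the colorings can be nearly the same. Recall that a graph is
\emph{$d$-degenerate} if its vertices can be ordered so that each of them has at most
$d$~earlier neighbors, that is, if it has an acyclic orientation of maximum outdegree
at most~$d$.

\begin{theorem}\label{thm:bip}
For every integer $d\ge2$ there exist real numbers $K$ and $\gamma<1$ with the
following property. For infinitely many~$n$, there exist a $d$-degenerate bipartite
graph~$G$ on $n$~vertices, an assignment~$L$ of lists of size~$d+1$ and an
$L$-coloring~$\varphi_0$ of~$G$ such that every $L$-coloring of~$G$ differs
from~$\varphi_0$ on at most $Kn^\gamma$ vertices. Moreover, $G$ has at most
$(d+1)^{Kn^\gamma}$ $L$-colorings.
\end{theorem}

Our planar examples belong to a very simple class. A \emph{stacked quadrangulation}
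is a plane graph obtained from a $4$-cycle, its \emph{initial cycle}, by repeating the
following operation: choose a face, and draw in it a new vertex adjacent to two
non-consecutive vertices of the $4$-cycle that bounds it. These graphs are bipartite
and $2$-degenerate.

\begin{theorem}\label{thm:pre}
For infinitely many~$n$, there exist a stacked quadrangulation~$G$ on $n$~vertices, an
assignment~$L$ of lists of size three and a precoloring of one vertex of the initial
cycle that extends to at least one and at most $2^{16\sqrt n}$ $L$-colorings of~$G$.
\end{theorem}

A precolored vertex can often be dispensed with by taking one copy of the
construction for each of its colors. This does not work when counting, because the
copies designed for the unused colors may have many colorings. In fact, no stacked
quadrangulations can disprove~(PLA), and Theorem~\ref{thm:pre} becomes false as soon
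as the precolored vertex has two colors to choose from.

\begin{theorem}\label{thm:stacked}
Let $G$ be a stacked quadrangulation on $n$~vertices. If $L$ assigns lists of size two
to two adjacent vertices of the initial cycle and lists of size three to all other
vertices, then $G$ has at least $2^{n/1000}$ $L$-colorings.
\end{theorem}

\noindent
We are not able to decide~(PLA) in general. Theorem~\ref{thm:pre} shows that it
cannot be obtained by proving a stronger statement with a precolored vertex, which is
the customary route to results of this kind.

Let us describe the earlier work that is closest to our arguments.
Thomassen~\cite{Tho3} conjectured that triangle-free planar graphs have exponentially
many ordinary $3$-colorings, and later disproved this~\cite{ThoCounter}.
Dvo\v{r}\'ak and Postle~\cite{DP} then gave examples with at most $64^{n^{0.731}}$
colorings. Such examples need odd cycles, since a bipartite graph has at least
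$2^{n/2}$ ordinary $3$-colorings. In Theorem~\ref{thm:bip} we borrow the recursive
scheme of Dvo\v{r}\'ak and Postle, in which a restrictive boundary coloring is
inherited by all the subgadgets and always appears in one of them, and we supply a
bipartite gadget for it. In Theorem~\ref{thm:pre} we pass from requests to counting
by adding many vertices of degree two with the same neighbors, a device due to
Dvo\v{r}\'ak and Sereni~\cite{DS}. Requests for list colorings were introduced by
Dvo\v{r}\'ak, Norin and Postle~\cite{DNP}; for degenerate graphs, see also Kaul
\emph{et al.}~\cite{KMMP} and Adak \emph{et al.}~\cite{Adak}. Finally, the proof of
Theorem~\ref{thm:stacked} extends several colorings simultaneously, one vertex at a
time, as Bradshaw, Masa\v{r}\'ik and Stacho~\cite{BMS} did for $2$-trees.

We prove Theorem~\ref{thm:bip} in Section~\ref{sec:bip} and Theorem~\ref{thm:pre} in
Section~\ref{sec:pre}. Section~\ref{sec:aux} contains two lemmas on pairs of
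colorings, from which we deduce Theorem~\ref{thm:stacked} in
Section~\ref{sec:stacked}.

\section{Degenerate bipartite graphs can have few colorings}\label{sec:bip}

Fix $d\ge2$ and set $M=2d^2$. We build the graph, the lists and the
coloring~$\varphi_0$ together. A \emph{port} is a set of $d$~vertices that lie in the
same part of the bipartition and have pairwise distinct colors under~$\varphi_0$. A
port~$Q$ is \emph{frozen} by an $L$-coloring~$\psi$ if $\psi(Q)=\varphi_0(Q)$. Note
that this is an equality of sets, so $\psi$ is allowed to permute the colors on~$Q$.

To \emph{expand} a port~$Q$, we choose a set~$C$ of $M$~colors disjoint
from~$\varphi_0(Q)$ and add the following vertices.
\begin{itemize}
\item For each $c\in C$, a vertex~$z_c$ adjacent to all the vertices of~$Q$, with
$L(z_c)=\varphi_0(Q)\cup\{c\}$ and $\varphi_0(z_c)=c$.
\item For each $c\in C$ and each set $S\subseteq C\setminus\{c\}$ of size~$d$, a
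vertex~$v_{S,c}$ adjacent to $z_s$ for all $s\in S$, with $L(v_{S,c})=S\cup\{c\}$ and
$\varphi_0(v_{S,c})=c$.
\end{itemize}
Each new vertex has exactly $d$~earlier neighbors, the graph stays bipartite, and
$\varphi_0$ stays an $L$-coloring. The \emph{children} of~$Q$ are all the ports that
consist of vertices~$v_{S,c}$ of this expansion. The number of new vertices and the
number of children are, respectively,
\[
g=M+M\binom{M-1}{d}\qquad\text{and}\qquad m=\binom Md\binom{M-1}{d}^{d}\ge3.
\]

\begin{lemma}\label{lem:expand}
Let $Q$ be an expanded port and let $\psi$ be an $L$-coloring.
\begin{itemize}
\item[\textrm{(i)}] If $Q$ is frozen by~$\psi$, then $\psi$ agrees with~$\varphi_0$ on all
the vertices added in the expansion of~$Q$. In particular, all the children of~$Q$
are frozen.
\item[\textrm{(ii)}] Whether or not $Q$ is frozen, at least one child of~$Q$ is frozen.
\end{itemize}
\end{lemma}
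\begin{proof}
If $Q$ is frozen, then every color of $L(z_c)\setminus\{c\}$ appears on a neighbor
of~$z_c$, and so $\psi(z_c)=c$ for each $c\in C$. The same argument then gives
$\psi(v_{S,c})=c$, which proves~(i).

For~(ii), let $A_c$ be the set of colors that $\psi$ uses on the vertices~$v_{S,c}$,
where $c$ is fixed and $S$ varies. If $c\in A_c$ for $d$~distinct colors~$c$, then
$\psi$ agrees with~$\varphi_0$ on some child of~$Q$, and this child is frozen. Hence we
can assume that the set $C'=\{c\in C: c\notin A_c\}$ has size at least
$M-d+1>d(2d-1)$.

For each $c\in C'$, at most $d-1$ colors of $C\setminus\{c\}$ are missing from~$A_c$.
Indeed, if $S$ were a set of $d$~such colors, then $A_c$ would be disjoint
from~$L(v_{S,c})$. Let $H$ be the graph with vertex set~$C'$ in which distinct colors
$c$ and~$c'$ are adjacent if $c'\notin A_c$ or $c\notin A_{c'}$. Every subgraph of~$H$
on $s$~vertices has at most $(d-1)s$ edges, so $H$ is $(2d-2)$-degenerate and hence
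$(2d-1)$-colorable. It follows that $H$ has an independent set $\{c_1,\dotsc,c_d\}$.

Set $c_{d+1}=c_1$. For each $i\in\{1,\dotsc,d\}$, we have $c_{i+1}\neq c_i$ because
$d\ge2$, and thus $c_{i+1}\in A_{c_i}$. Choose $S_i$ such that
$\psi(v_{S_i,c_i})=c_{i+1}$. The child $\{v_{S_1,c_1},\dotsc,v_{S_d,c_d}\}$ is frozen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Start with $d$~isolated vertices, each with list $\{1,\dotsc,d+1\}$, and let
$\varphi_0$ give them the colors $1,\dotsc,d$. They form the port of depth~$0$. Fix a
positive integer~$h$. For $i=0,\dotsc,h-1$ in turn, expand every port of depth~$i$,
and let the children of these ports be the ports of depth~$i+1$. The resulting
graph~$G$ is bipartite and $d$-degenerate, and it has
\[
n=d+g(1+m+\dotsb+m^{h-1})\ge m^{h-1}
\]
vertices. Set $\gamma=\log(m-1)/\log m$ and $K=d+2g$.

Let $\psi$ be an $L$-coloring of~$G$. By Lemma~\ref{lem:expand} and induction on~$i$,
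at most $(m-1)^i$ ports of depth~$i$ are not frozen. The number of expanded ports
that are not frozen is therefore at most
\[
\sum_{i=0}^{h-1}(m-1)^i\le2(m-1)^{h-1}\le2n^\gamma.
\]
Let $U$ consist of the $d$~initial vertices and of all the vertices added in the
expansions of these ports. Then $\abs U\le Kn^\gamma$, and $\psi$ agrees
with~$\varphi_0$ outside~$U$ by Lemma~\ref{lem:expand}(i).

To count the colorings, fix an ordering of each list. Go through the vertices of~$U$ in
the order of their creation and record the position of the color of each of them in
its list. Pad the resulting word with~$1$'s to length $\lfloor Kn^\gamma\rfloor$.
Whether a vertex belongs to~$U$ depends only on the colors of earlier vertices, so
$\psi$ can be recovered from this word. Hence $G$ has at most $(d+1)^{Kn^\gamma}$
$L$-colorings.
\end{proof}

\section{Requests around a precolored vertex}\label{sec:pre}

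The gadget of the previous section is far from planar, and Theorem~\ref{thm:pre}
needs a different one. Throughout this section, $x$ is a vertex precolored with~$0$.
A \emph{terminal} of a stacked quadrangulation is a vertex~$w$ with list $\{1,2,3\}$,
together with a \emph{requested color} $t(w)\in\{1,2,3\}$ and a face on whose boundary
$x$ and~$w$ are non-consecutive. A coloring \emph{satisfies} the terminal if it
gives~$w$ the color~$t(w)$. Our aim is to replace a terminal by two new ones, which
cannot both be satisfied, and each of which can be satisfied only if the old one is.

Let $w$ be a terminal, and write $t=t(w)$ and $\{a,b\}=\{1,2,3\}\setminus\{t\}$. To
\emph{branch} at~$w$, we first draw in the face of~$w$ three vertices $y_1$, $z$
and~$y_2$, each adjacent to $x$ and~$w$, so that $xy_1wz$ and $xy_2wz$ bound faces.
Next, for each $i\in\{1,2\}$, we draw
\begin{itemize}
\item in the face $xy_iwz$, a vertex~$u_i$ adjacent to $y_i$ and~$z$;
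\item in the face $xy_iu_iz$, a vertex~$s_i$ adjacent to $x$ and~$u_i$; and
\item in the face $xs_iu_iz$, a vertex~$w_i$ adjacent to $s_i$ and~$z$.
\end{itemize}
The result is a stacked quadrangulation with nine more vertices. We set
$L(z)=\{0,a,b\}$, and define the other lists and the requested colors as follows.
\[
\begin{array}{c|ccccc}
i&L(y_i)&L(u_i)&L(s_i)&L(w_i)&t(w_i)\\\hline
1&\{0,b,t\}&\{a,t,4\}&\{0,b,4\}&\{1,2,3\}&b\\
2&\{0,a,t\}&\{b,t,4\}&\{0,a,4\}&\{1,2,3\}&a
\end{array}
\]
The vertex~$w_i$ is a terminal, with face $xs_iw_iz$. We call $w_1$ and~$w_2$ the
\emph{children} of~$w$.

\begin{lemma}\label{lem:branch}
Let $\psi$ be an $L$-coloring with $\psi(x)=0$. If $\psi$ satisfies a child of~$w$, then
it satisfies~$w$ and it does not satisfy the other child.
\end{lemma}
\begin{proof}
By symmetry, suppose that $\psi(w_1)=b$. The vertices $z$ and~$s_1$ are adjacent to both
$x$ and~$w_1$, so $\psi(z)=a$ and $\psi(s_1)=4$. Since $u_1$ is adjacent to $z$
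and~$s_1$, we have $\psi(u_1)=t$. Since $y_1$ is adjacent to $x$ and~$u_1$, we have
$\psi(y_1)=b$. Finally, $w$ is adjacent to $z$ and~$y_1$, and thus $\psi(w)=t$. The
terminal~$w_2$ is not satisfied, because its neighbor~$z$ has color~$a$.
\end{proof}

\begin{corollary}\label{cor:requests}
For every power of two~$r$, there exists a stacked quadrangulation on $9r-5$ vertices,
with lists of size three, with $x$ on its initial cycle, and with $r$~terminals whose
faces are distinct, such that every $L$-coloring that gives~$x$ the color~$0$ satisfies
at most one of these terminals.
\end{corollary}
\begin{proof}
Start with a $4$-cycle $xywy'$, where $w$ is a terminal with $t(w)=3$ and the other
three vertices have list $\{0,1,2\}$. Branch at~$w$, then at its children, and so on,
until we have a complete binary tree of terminals with $r$~leaves. This takes $r-1$
branchings. If two leaves were satisfied, then by Lemma~\ref{lem:branch} so would be
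all their ancestors. These include both children of their last common ancestor, which
contradicts the same lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pre}]
Let $G_0$ be the graph given by Corollary~\ref{cor:requests}. For each of its
$r$~terminals~$w$, draw in the face of~$w$ a set of $r$~new vertices adjacent to $x$
and~$w$, each with list $\{0,1,2,3\}\setminus\{t(w)\}$. We obtain a stacked
quadrangulation~$G$ on $n=r^2+9r-5\ge r^2$ vertices. The precoloring of~$x$ extends
greedily to~$G$, first around the initial cycle and then in the order of construction.

Consider an $L$-coloring of~$G_0$ that gives~$x$ the color~$0$. Each of the new
vertices adjacent to a terminal~$w$ has two possible colors if $w$ is satisfied, and
exactly one otherwise. As at most one terminal is satisfied, the coloring has at most
$2^r$ extensions to~$G$. Hence the precoloring of~$x$ has at most
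$3^{9r}2^r\le2^{16r}\le2^{16\sqrt n}$ extensions.
\end{proof}

\section{Auxiliary results on pairs of colorings}\label{sec:aux}

In the rest of the paper, $G$ and~$L$ are as in Theorem~\ref{thm:stacked}. We shall
color~$G$ twice, and make sure that no pair of vertices at which a new vertex can be
attached receives the same colors in both colorings. Lemma~\ref{lem:expand}(ii) is the
obstacle to doing so in general. We avoid it here because a new vertex shares both its
earlier neighbors with an older vertex, whose colors it can often copy.

Let $v_1,\dotsc,v_n$ be the vertices of~$G$ in the order of construction, where
$v_1v_2v_3v_4$ is the initial cycle and $v_1$ and~$v_2$ have lists of size two. Suppose
that $i\ge5$ and that $v_i$ was drawn in a face $zyz'y'$ and joined to $z$ and~$z'$. We
call $z$ and~$z'$ the \emph{parents} of~$v_i$, and $y$ and~$y'$ its \emph{opposites}. We
extend these terms to $v_3$ and~$v_4$ by allowing repetitions: the vertex~$v_3$ has
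parents $v_2,v_2$ and opposites $v_1,v_1$, while $v_4$ has parents $v_1,v_3$ and opposites
$v_2,v_2$. For every $i\ge3$, the parents of~$v_i$ are exactly its earlier neighbors,
and each opposite of~$v_i$ is adjacent to both parents of~$v_i$.

A \emph{diagonal} is a pair formed by a vertex and one of its opposites. By induction,
at each stage of the construction any two non-consecutive vertices of a face form a
diagonal. Consequently, the parents of~$v_i$ form a diagonal if $i\ge4$, and so do its
opposites if $i\ge5$.

Let $G_i$ be the subgraph induced by $\{v_1,\dotsc,v_i\}$, and let $\varphi$ and~$\psi$ be
$L$-colorings of~$G_i$. A vertex~$v$ is \emph{split} if $\varphi(v)\neq\psi(v)$. Two
vertices $p$ and~$q$, possibly equal, form a \emph{dead} pair if
$\{\varphi(p),\varphi(q)\}$ and $\{\psi(p),\psi(q)\}$ are equal as multisets. We say that
$(\varphi,\psi)$ is \emph{good} if $v_1$ and~$v_2$ are split and no diagonal of~$G_i$ is
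dead. In this case, neither the parents nor the opposites of~$v_{i+1}$ form a dead
pair. A color is \emph{available} for~$v_{i+1}$ in~$\varphi$ if it belongs
to~$L(v_{i+1})$ and $\varphi$ uses it on no parent of~$v_{i+1}$, and similarly for~$\psi$.

\begin{lemma}\label{lem:extend}
Let $i\ge3$ and let $(\varphi,\psi)$ be a good pair of colorings of~$G_{i-1}$.
\begin{itemize}
\item[\textrm{(i)}] The pair has a good extension to~$G_i$ in which $v_i$ is split.
\item[\textrm{(ii)}] Suppose that both opposites of~$v_i$ are split. For every
color~$\alpha$ available for~$v_i$ in~$\varphi$, the pair has a good extension to~$G_i$
with $\varphi(v_i)=\alpha$. The same holds with $\psi$ in place of~$\varphi$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $v=v_i$ and let $y$ and~$y'$ be its opposites. The only new diagonals are
$\{v,y\}$ and~$\{v,y'\}$. Let $A$ and~$B$ be the sets of colors available for~$v$ in
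$\varphi$ and in~$\psi$, respectively. Both are non-empty. Since $y$ is adjacent to the
parents of~$v$, we have
\begin{equation}\label{eq:copy}
\varphi(y)\in L(v)\Rightarrow\varphi(y)\in A\qquad\text{and}\qquad
\psi(y)\in L(v)\Rightarrow\psi(y)\in B,
\end{equation}
and likewise for~$y'$.

We first prove~(i). If $A=B=\{c\}$ for some color~$c$, then the parents of~$v$ receive
the two colors of $L(v)\setminus\{c\}$ in both colorings, so they form a dead pair,
which is impossible. Hence there exist distinct colors $\alpha\in A$ and $\beta\in B$.
Setting $\varphi(v)=\alpha$ and $\psi(v)=\beta$ gives the required extension, unless one
of the new diagonals, say $\{v,y\}$, becomes dead. This means that $\varphi(y)=\beta$
and $\psi(y)=\alpha$. In that case, \eqref{eq:copy} allows us to set
$\varphi(v)=\beta$ and $\psi(v)=\alpha$ instead. Now $v$ has the same colors as~$y$. The
diagonal $\{v,y\}$ is not dead since $\alpha\neq\beta$, and $\{v,y'\}$ is not dead
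since $y$ and~$y'$ do not form a dead pair.

For~(ii), set $\varphi(v)=\alpha$. If $\alpha\in B$, then we set $\psi(v)=\alpha$, and the
new diagonals are not dead because $y$ and~$y'$ are split. If $\alpha\notin B$, then we
choose $\psi(v)\in B$ arbitrarily. By~\eqref{eq:copy}, the coloring~$\psi$ uses $\alpha$
on none of $v$, $y$ and~$y'$, so again the new diagonals are not dead.
\end{proof}

The next lemma shows that a suitable choice at a single earlier vertex leaves two
colors available for a given vertex.

\begin{lemma}\label{lem:prepare}
Let $v=v_i$ with $i\ge4$. Let $p$ and~$q$ be the parents of~$v$, where $q=v_j$ comes
after~$p$. Let $(\varphi,\psi)$ be a good pair of colorings of~$G_{j-1}$ in which $p$ is
split. Then there exist $\theta\in\{\varphi,\psi\}$ and a color~$c$ available for~$q$
in~$\theta$ such that $\abs{L(v)\setminus\{\theta(p),c\}}\ge2$.
\end{lemma}
\begin{proof}
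Since $\{p,q\}$ is a diagonal, $j\ge3$ and $p$ is an opposite of~$q$. If
$\theta(p)\notin L(v)$ for some $\theta\in\{\varphi,\psi\}$, then any color available
for~$q$ in~$\theta$ will do. If $\theta(p)\in L(q)$ for some~$\theta$, then
$\theta(p)$ is available for~$q$ in~$\theta$ by~\eqref{eq:copy}, and we take
$c=\theta(p)$.

In the remaining case, the two distinct colors $\varphi(p)$ and~$\psi(p)$ belong to
$L(v)\setminus L(q)$. Both lists have size three, so $L(q)\setminus L(v)$ also contains
two distinct colors. If neither of them were available for~$q$ in either coloring,
then the parents of~$q$ would form a dead pair. Hence one of them is available in
$\varphi$ or in~$\psi$, and we take it for~$c$.
\end{proof}

\section{Stacked quadrangulations have exponentially many colorings}\label{sec:stacked}

It remains to produce a good pair at random and to estimate its entropy, which we
measure in bits.

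\begin{proof}[Proof of Theorem~\ref{thm:stacked}]
Order the lists as $L(v_1)=\{a,b\}$ and $L(v_2)=\{a',b'\}$ with $a\neq a'$ and
$b\neq b'$. Let $\varphi$ color $v_1,v_2$ with $a,a'$, and let $\psi$ color them with
$b,b'$. This is a good pair of colorings of~$G_2$.

Give each vertex~$v_i$ with $i\ge3$ an independent random \emph{instruction}. With
probability~$1/2$, the instruction is ``split''. Each of the six instructions ``take
color~$c$ in~$\theta$'', where $c\in L(v_i)$ and $\theta\in\{\varphi,\psi\}$, has
probability~$1/12$. We extend the pair to $v_3,\dotsc,v_n$ in turn, as follows.
\begin{itemize}
\item If the instruction of~$v_i$ is to take color~$c$ in~$\theta$, the color~$c$ is
available for~$v_i$ in~$\theta$, and both opposites of~$v_i$ are split, then we follow
the instruction using Lemma~\ref{lem:extend}(ii).
\item Otherwise, we make $v_i$ split using Lemma~\ref{lem:extend}(i).
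\end{itemize}
When several extensions qualify, we take the first one in some fixed order. Thus
$X_i=(\varphi(v_i),\psi(v_i))$ is a function of $X_1,\dotsc,X_{i-1}$ and of the
instruction of~$v_i$.

Let $i\ge4$ and $v=v_i$. Say that $v$ is \emph{loose} if both its opposites are split
and at least two colors are available for~$v$ in one of the colorings. This event is
determined by $X_1,\dotsc,X_{i-1}$. We claim that its probability is at least~$1/192$.

Let $p$ and~$q$ be the parents of~$v$, with $q$ the later one, and let $W$ be the set of
the opposites of~$q$ and of the opposites of~$v$. Then $\abs W\le4$ and $p\in W$.
Furthermore $q\notin W$, because the opposites of~$q$ precede~$q$ and the opposites
of~$v$ are adjacent to~$q$. Reveal the instructions in order. Require that every vertex
of $W\setminus\{v_1,v_2\}$ receives the instruction ``split'', and that $q$ receives the
instruction to take color~$c$ in~$\theta$, where $c$ and~$\theta$ are given by
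Lemma~\ref{lem:prepare} for the colorings constructed before~$q$. All these
requirements are met with probability at least $2^{-4}\cdot\frac1{12}=\frac1{192}$. When
they are, all the vertices of~$W$ are split, the instruction of~$q$ is followed, and
so $v$ is loose. This proves the claim.

Now fix values of $X_1,\dotsc,X_{i-1}$ for which $v$ is loose, and let $c$ and~$c'$ be
distinct colors available for~$v$ in~$\theta$. Each of the events $\theta(v)=c$ and
$\theta(v)=c'$ has conditional probability at least~$1/12$. The conditional probability
of the first one therefore lies between $1/12$ and~$11/12$, and the conditional entropy
of~$X_i$ is at least
\[
\tfrac1{12}\log_2 12+\tfrac{11}{12}\log_2\tfrac{12}{11}>\tfrac25.
\]
Let $N$ be the number of $L$-colorings of~$G$. The pair $(\varphi,\psi)$ takes at most
$N^2$ values, so the chain rule gives
\[
2\log_2N\ge H(X_1,\dotsc,X_n)\ge\sum_{i=4}^nH(X_i\mid X_1,\dotsc,X_{i-1})
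\ge\frac25\cdot\frac{n-3}{192}=\frac{n-3}{480}.
\]
Hence $N\ge2^{(n-3)/960}$, which is at least $2^{n/1000}$ when $n\ge75$. If $n<75$,
then it suffices to note that $\varphi\neq\psi$, so that $N\ge2$.
\end{proof}

\end{document}
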